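\documentclass[10pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\hypersetup{hidelinks}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Centered rarefaction waves with vacuum state]{Centered rarefaction waves of gas dynamics with vacuum state: a short proof of structural stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jia and Luo recently proved that the rarefaction--vacuum--rarefaction pattern of the two-dimensional isentropic Euler equations is structurally stable for $\gamma\in(1,1.3]\cup\{\frac75,\frac53\}$, with vorticity allowed. We give a short proof of their full theorem, including the spatial and spacetime $W^{2,\infty}$ bounds up to vacuum. The only result we quote is the classical local theory of symmetric hyperbolic systems.

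The approximate solution is one polynomial of degree six in the opened normal variable, namely the Taylor polynomial of the fan at its outer front. The remainder comes from one $H^4$ estimate on the whole cylinder, where the sound speed is allowed to change sign. Matching with the exterior flow follows from the domain of dependence, and the vacuum boundary is found afterwards as the zero set of the sound speed. The proof needs no characteristic foliation, no vacuum cutoff, and no previous existence theorem for rarefaction waves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem and its motivation}
If two halves of a gas are pulled apart fast enough, each half expands through a centered rarefaction wave and an empty region opens between them. The question is whether this picture survives a genuinely two-dimensional perturbation of the two states. The model is the isentropic Euler system
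\begin{equation}\label{eq:euler}
\partial_t\rho+\nabla\cdot m=0,\qquad
\partial_tm+\nabla\cdot(\rho v\otimes v+p\,\mathrm{Id})=0
\end{equation}
on $\R\times\T$, with $m=\rho v$ and $p=k\rho^\gamma$. In the gas we use the sound speed $c=\sqrt{k\gamma}\,\rho^{(\gamma-1)/2}$ and the unknown
\[
U=\Big(\frac{2c}{\gamma-1},v^1,v^2\Big)^T.
\]
Two constant states $\mathbf U_l,\mathbf U_r$ with $\mathbf c_l,\mathbf c_r>0$ produce a vacuum region when
\begin{equation}\label{eq:gap}
\mathbf v_l^1+\frac{2\mathbf c_l}{\gamma-1}<\mathbf v_r^1-\frac{2\mathbf c_r}{\gamma-1}.
\end{equation}

The perturbed problem has three difficulties. Each fan has zero width at $t=0$, it must be attached to the exterior flow along a characteristic surface, and strict hyperbolicity fails at its inner edge. Jia and Luo \cite{JL} overcame them by a geometric construction, which builds on their existence theory away from vacuum \cite{JLmixed}. Our purpose is to show that their theorem follows from an ordinary Cauchy problem and a single energy estimate.

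\subsection{Preparations for the main theorem}\label{ss:prep}
Fix $k>0$, $t^*>0$, $\gamma\in(1,1.3]\cup\{7/5,5/3\}$, an integer $N_0\geq30$, and constant states satisfying \eqref{eq:gap}.

\smallskip\noindent\textbf{Initial data.}
The data equal $U_l$ for $x_1<0$ and $U_r$ for $x_1>0$, where
\begin{equation}\label{eq:data}
\|U_l-\mathbf U_l\|_{H^{N_0}((-\infty,0)\times\T)}
+\|U_r-\mathbf U_r\|_{H^{N_0}((0,\infty)\times\T)}\leq\eps.
\end{equation}
We also write $U_l,U_r$ for the classical exterior flows with these data, and $U_j(0,x_2)$ for their traces at $t=x_1=0$.

\smallskip\noindent\textbf{Boundary graphs and regions.}
The boundaries are four graphs $x_1=F_a(t,x_2)$ that vanish at $t=0$. The outer ones are the characteristic fronts of the exterior flows:
\begin{equation}\label{eq:fronts}
\begin{aligned}
\partial_tF_1&=v_l^1-v_l^2\partial_2F_1-c_l\sqrt{1+(\partial_2F_1)^2},\\
\partial_tF_4&=v_r^1-v_r^2\partial_2F_4+c_r\sqrt{1+(\partial_2F_4)^2},
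\end{aligned}
\end{equation}
with the flows evaluated on the respective graphs. For small $\eps$ the map $y\mapsto y+tv_j^2(0,y)$ is a diffeomorphism of $\T$. Call its inverse $y_j(t,\cdot)$ and put
\begin{equation}\label{eq:vac}
F_2=t\Big(v_l^1+\frac{2c_l}{\gamma-1}\Big)(0,y_l(t,x_2)),\qquad
F_3=t\Big(v_r^1-\frac{2c_r}{\gamma-1}\Big)(0,y_r(t,x_2)).
\end{equation}
For $\eps=0$ we have $F=(F_1,\dots,F_4)=ts$, where
\[
s=\Big(\mathbf v_l^1-\mathbf c_l,\ \mathbf v_l^1+\frac{2\mathbf c_l}{\gamma-1},\
\mathbf v_r^1-\frac{2\mathbf c_r}{\gamma-1},\ \mathbf v_r^1+\mathbf c_r\Big).
\]
The exterior slices are $\mathcal D_l(t)=\{x_1<F_1\}$ and $\mathcal D_r(t)=\{x_1>F_4\}$, and the vacuum is $\{F_2\leq x_1\leq F_3\}$. In the fans we use the \emph{opened coordinates} $(t,\xi,x_2)$, where $\xi=x_1/t$, and write $U^\sharp(t,\xi,x_2)=U(t,t\xi,x_2)$. The fan slices are
\[
\Sigma_t^l=\{(\xi,x_2):F_1<t\xi<F_2\},\qquad
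\Sigma_t^r=\{(\xi,x_2):F_3<t\xi<F_4\},
\]
and $\mathcal W_j=\{(t,\xi,x_2):0<t<t^*,\ (\xi,x_2)\in\Sigma_t^j\}$.

\smallskip\noindent\textbf{Reference profiles.}
In this paragraph the exterior flows and their derivatives are evaluated at $t=x_1=0$. Set
\[
\theta=\frac{\gamma-1}{\gamma+1},\qquad \beta=\frac1{2\theta},\qquad
e=\frac2{\gamma+1}(1,1,0)^T,
\]
and write $W^\pm=W^1\pm W^2$ for $W\in\R^3$. The leading right profile and its sound speed are
\begin{equation}\label{eq:P0}
P_{r,0}=U_r+(\xi-v_r^1-c_r)e,\qquad c_0=c_r+\theta(\xi-v_r^1-c_r).
\end{equation}
Let $\tau=c_0/c_r$, $w=\frac12U_r^-$ and $L=\partial_t+(v_r^1+c_r)\partial_1+v_r^2\partial_2$. For $\gamma=7/5,5/3$, the first-order profile of \cite[Section 3.1]{JL} is
\begin{equation}\label{eq:P1}
\begin{aligned}
P_{r,1}^-&=\frac{c_r(\tau^\beta-\tau)}{1-2\theta}\,\partial_2v_r^2+2\tau^\beta Lw-2v_r^2\partial_2w,\\
P_{r,1}^3&=2c_r(\tau^{2\beta}-\tau)\,\partial_2w+\tau^{2\beta}Lv_r^2-v_r^2\partial_2v_r^2,\\
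2P_{r,1}^+&=(1-2\theta)\big(P_{r,1}^--2v_r^2\partial_2w\big)-c_0\partial_2v_r^2.
\end{aligned}
\end{equation}
Here $\beta=3$ or $2$, so $P_{r,1}$ is a polynomial in $\xi$ of degree at most six. The left profiles are
$P_{l,i}(\xi,x_2)=SP_i^{\rm ref}(-\xi,x_2)$, where $S=\operatorname{diag}(1,-1,1)$ and $P_i^{\rm ref}$ are the right profiles of the data $SU_l(-x_1,x_2)$.

\smallskip\noindent\textbf{Entropy and initial trace.}
Let $\eta=\frac12\rho|v|^2+\frac{p}{\gamma-1}$ and $q=(\eta+p)v$. In vacuum all densities and fluxes are zero. An entropy solution satisfies \eqref{eq:euler} and $\partial_t\eta+\nabla\cdot q\leq0$ in the weak sense, initial terms included, and attains its data in $L^1_{\rm loc}$.

\subsection{Main theorem}
The constants $C$ and $\eps_0$ depend only on $N_0,k,\gamma,\mathbf U_l,\mathbf U_r,t^*$.

\begin{theorem}[Jia--Luo {\cite[Theorem 1.1]{JL}}]\label{thm:main}
There is $\eps_0>0$ such that, for $0\leq\eps\leq\eps_0$, the data \eqref{eq:data} give rise to a bounded entropy solution $(\rho,m)$ of \eqref{eq:euler} on $[0,t^*]\times\R\times\T$ for which the following holds when $0<t\leq t^*$.

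\smallskip\noindent\textbf{(i) Characteristic boundaries.}
The functions in \eqref{eq:fronts} and \eqref{eq:vac} belong to $C^2([0,t^*]\times\T)$, and
\[
F_1<F_2<F_3<F_4,\qquad \|F(t,\cdot)-ts\|_{W^{2,\infty}(\T)}\leq C\eps t.
\]
For $a=2,3$, the gas-side velocity satisfies $\partial_tF_a-v^1+v^2\partial_2F_a=0$ on $x_1=F_a$.

\smallskip\noindent\textbf{(ii) Matching and vacuum.}
We have $(\rho,m)=(0,0)$ for $F_2\leq x_1\leq F_3$ and $\rho>0$ elsewhere. The state $U$ equals the classical exterior flow on $\mathcal D_j(t)$ and is continuous across $x_1=F_1$ and $x_1=F_4$.

\smallskip\noindent\textbf{(iii) Spatial stability.}
For $j=l,r$,
\[
\|U(t)-\mathbf U_j\|_{W^{2,\infty}(\mathcal D_j(t))}\leq C\eps,\qquad
\|U^\sharp(t)-P_{j,0}\|_{W^{2,\infty}(\Sigma_t^j)}\leq C\eps t.
\]

\smallskip\noindent\textbf{(iv) Additional regularity.}
For $\gamma\in\{7/5,5/3\}$ and $j=l,r$,
\[
\|U^\sharp(t)-P_{j,0}-tP_{j,1}\|_{W^{2,\infty}(\Sigma_t^j)}\leq C\eps t^2,\qquad
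\|U^\sharp\|_{W^{2,\infty}(\mathcal W_j)}\leq C.
\]
\end{theorem}

\begin{remark}
In \cite{JL} the data are smooth and $N_0$ is an unspecified large integer. The requirements in Section 2.5.1 of that paper force $N_0\geq30$, so the statement above contains theirs. We do not enlarge the range of $\gamma$.
\end{remark}

\subsection{Previous works}
We describe the earlier results on this problem and the sources of the tools used here.

\smallskip\noindent\textbf{Rarefaction waves away from vacuum.}
Alinhac \cite{Alinhac} gave the first multidimensional construction. He opened the fan, built an approximate solution, and corrected it by a Nash--Moser scheme. Luo and Yu \cite{LY1,LY2} obtained estimates without derivative loss for irrotational flow by means of acoustical geometry. Jia and Luo \cite{JLmixed} extended that theory to flows with vorticity.

\smallskip\noindent\textbf{Rarefaction waves and vacuum.}
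Chen and Chen \cite{CC} proved stability of planar rarefaction waves with vacuum among entropy solutions. The closest work to ours is of course \cite{JL}. From it we take the profiles, the use of unweighted derivatives of the first-order system in opened coordinates, and the choice of $H^4$. We also take the computation of the leading quadratic form, which produces the range of $\gamma$. Lemma~\ref{lem:form} below is a version of the eigenvalue bound in \cite[Section 6.4]{JL}, and we prove it again. The symmetric form of Euler's equations that stays regular at vacuum goes back to Makino, Ukai and Kawashima \cite{MUK}. The free motion of vacuum particles in such solutions is well known; see \cite{Chemin}. Grassin \cite{Grassin} used Sobolev estimates for this form around expanding flows.

\smallskip\noindent\textbf{Characteristic and singular initial value problems.}
Normal derivatives on a characteristic surface obey transport equations \cite[Chapter VI]{CH}. For Euler's equations they are derived in \cite{LY2,WYY} and \cite[Section 4]{JL}. Rendall \cite{Rendall} used such jets to reduce a characteristic problem to a Cauchy problem, and our treatment of the outer front adapts his device. Solving from $t=\delta$ and letting $\delta\to0$ is standard for Fuchsian systems \cite{ABIL}, and is also done in \cite{LY2,JL}.

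\subsection{Ideas of the proof}

\subsubsection{A Taylor polynomial at the outer front}
The outer front is known in advance, because it depends only on the exterior flow. We flatten this one surface to $z=0$ and compute the Taylor coefficients of the fan in $z$. Each coefficient costs one scalar linear transport equation. The resulting polynomial $J$ of degree six has a residual that vanishes to sixth order on the front. Hence the residual can be extended by zero to the exterior side and used as the source of a Cauchy problem.

The same polynomial is a good approximation all the way to vacuum. Indeed, $P_{r,0}$ is affine in $z$ and, when it is needed, $P_{r,1}$ has degree at most six. So $J$ reproduces these profiles exactly, and its residual is $O(\eps t)$ or $O(\eps t^2)$ on any bounded interval of $z$.

\subsubsection{Continuation through vacuum}
The symmetric system makes sense for $c<0$, and the leading quadratic form in its energy estimate involves the slope of $c$ but not its value. We therefore solve across $c=0$ and discard the part $c<0$ at the end. A single estimate then covers the whole fan, and it has no boundary terms.

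\subsubsection{Comparison with the original proof}
These two steps replace the existence theorem of \cite{JLmixed}, the two characteristic charts of \cite{JL} and their overlap, the estimates for the frames, the pointwise bootstrap, and the removal of the vacuum cutoff. The geometric approach also controls the characteristic foliation inside the fan. That information is not part of Theorem~\ref{thm:main}, and we do not pursue it.

\subsection{Organization of the paper}
Section~\ref{sec:setup} sets up the coordinates and states two propositions, one on the approximate solution and one on the remainder. They are proved in Sections~\ref{sec:approx} and~\ref{sec:energy}. Section~\ref{sec:completion} deduces the theorem.

\section{The symmetric system in the opened fan}\label{sec:setup}
Until Section~\ref{ss:glue} we consider only the right wave. We drop the index $r$ from the constant state and the profiles, and write $y=x_2$ and $f=F_4$.

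\subsection{Notation and conventions}
We put
\[
\nu=1\quad\text{if }\gamma\leq1.3,\qquad \nu=2\quad\text{if }\gamma\in\{7/5,5/3\}.
\]
The symbol $O_l(\eps)$ denotes a function on $[0,t^*]\times\T$ whose $C^l$ norm is at most $C\eps$. For a polynomial in a third variable, it means that every coefficient is of this type. Since $h/t=\int_0^1\partial_th(\sigma t,y)\,d\sigma$ when $h$ vanishes at $t=0$, we have
\begin{equation}\label{eq:divide}
h=O_l(\eps),\quad h|_{t=0}=0\quad\Longrightarrow\quad h/t=O_{l-1}(\eps).
\end{equation}
Scalars added to matrices are multiples of the identity. Throughout, $\eps$ is sufficiently small.

\subsection{The symmetric Euler system and the exterior flow}
For $C^1$ solutions with $c>0$, the system \eqref{eq:euler} is equivalent to
\begin{equation}\label{eq:sym}
\partial_tU+A_1(U)\partial_1U+A_2(U)\partial_2U=0,\qquad A_j(U)=v^j+cS_j,
\end{equation}
where
\[
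S_1=\begin{pmatrix}0&1&0\\1&0&0\\0&0&0\end{pmatrix},\qquad
S_2=\begin{pmatrix}0&0&1\\0&0&0\\1&0&0\end{pmatrix}.
\]
With $c=\frac{\gamma-1}2U^1$ and $v=(U^2,U^3)$, the matrices $A_j(U)$ are symmetric and linear in $U\in\R^3$. We use \eqref{eq:sym} for both signs of $c$.

The following classical result is the only one we quote. See \cite{Kato}, \cite[Chapter 2]{Majda} and \cite[Chapter 16]{Taylor}; periodicity in one variable does not affect the proofs.

\begin{theorem}\label{thm:kato}
Let $n\geq3$, and consider on $[t_0,t_1]\times\R\times\T$ the system
\[
\partial_tW+B_1(t,x,W)\partial_1W+B_2(t,x,W)\partial_2W+B_0(t,x)W=G(t,x).
\]
Assume that $B_1,B_2$ are symmetric and affine in $W$, that all coefficients have bounded continuous derivatives in $(t,x)$ of orders $0,\dots,n+1$, and that $G\in C([t_0,t_1];H^n)$. Data in $H^n$ at $t=t_0$ give a unique local solution in $C_tH^n\cap C_t^1H^{n-1}$. It extends to $[t_0,t_1]$ if its $W^{1,\infty}$ norm stays bounded. If $B_1,B_2$ depend only on $W$ and $B_0=0$, $G=0$, then
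\[
\|W(t)\|_{H^n}\leq C\|W(t_0)\|_{H^n}\exp\Big(C\int_{t_0}^t\|\nabla W\|_{L^\infty}\,dt'\Big).
\]
\end{theorem}

Extend the initial value of $U_r-\mathbf U$ to $\R\times\T$ with $H^{30}$ norm at most $C\eps$. Theorem~\ref{thm:kato} gives a solution $U_r$ of \eqref{eq:sym} on $[0,t^*]$ with $\|U_r-\mathbf U\|_{H^{30}}\leq C\eps$. The equation and Sobolev embedding then yield
\begin{equation}\label{eq:ext}
\|U_r-\mathbf U\|_{C^{28}([0,t^*]\times\R\times\T)}\leq C\eps.
\end{equation}
We solve the Hamilton--Jacobi equation \eqref{eq:fronts} for $f$ by characteristics. On $|f_y|\leq1$, the characteristic vector field is within $C\eps$ in $C^{27}$ of the one for the constant state, whose relevant trajectories are parallel lines. So the characteristics do not cross on $[0,t^*]$, and
\begin{equation}\label{eq:f}
f-t(\mathbf v^1+\mathbf c)=O_{27}(\eps).
\end{equation}
The restriction of $U_r$ to $x_1\geq f$ is the classical exterior flow.

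\subsection{Opening the fan}
Let $g=f/t$. Then $g-\mathbf v^1-\mathbf c=O_{26}(\eps)$ and $g(0,y)=f_t(0,y)=(v_r^1+c_r)(0,y)$. Define
\[
z=\xi-g(t,y),\qquad\text{so that}\qquad x_1=f(t,y)+tz.
\]
The front is $z=0$, and the fan will lie in $z<0$. Let $\N(U)$ be $t$ times the left side of \eqref{eq:sym}, and put $A=A_1-f_yA_2$. In the coordinates $(t,\xi,y)$ and $(t,z,y)$, respectively,
\begin{align}
\N(U)&=t\partial_tU+(A_1(U)-\xi)\partial_\xi U+tA_2(U)\partial_yU,\label{eq:Nxi}\\
\N(U)&=t\partial_tU+(A(U)-f_t-z)\partial_zU+tA_2(U)\partial_yU.\label{eq:Nz}
\end{align}
We use $(t,z,y)$ unless stated otherwise. At $t=0$ we have $f_y=0$ and $P_0=U_r(0,y)+ze$. The planar fan is $\overline U=\mathbf U+ze$, with sound speed $\bar c=\mathbf c+\theta z$. Set
\[
M=S_1-I,\qquad
D=\begin{pmatrix}\theta&1-\theta&0\\ \theta&1-\theta&0\\0&0&0\end{pmatrix}.
\]
Direct computation gives
\begin{equation}\label{eq:alg}
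\begin{gathered}
A_1(P_0)-\xi=c_0M,\qquad A_1(\overline U)-\mathbf v^1-\mathbf c-z=\bar cM,\\
Me=0,\qquad A_1(W)e=DW.
\end{gathered}
\end{equation}

\subsection{The approximate solution and the remainder}
The theorem rests on the next two statements.

\begin{proposition}\label{prop:J}
There is a polynomial $J=\sum_{n=0}^6z^nJ_n(t,y)$ with these properties.
\begin{enumerate}
\item[(a)] $J-\overline U=O_9(\eps)$, $J_0(t,y)=U_r(t,f(t,y),y)$, and $J|_{t=0}=P_0$.
\item[(b)] $\N(J)=t^\nu z^6\,O_6(\eps)$.
\item[(c)] If $\nu=2$, then $\partial_tJ|_{t=0}=P_1$, where $\partial_t$ is taken at fixed $(\xi,y)$.
\end{enumerate}
\end{proposition}

The planar sound speed vanishes at $z=-\mathbf c/\theta$. We work on the longer strip
\[
\Omega=[-\ell,0]\times\T,\qquad \ell=2\mathbf c/\theta.
\]

\begin{proposition}\label{prop:V}
There is $V\in C^2((0,t^*]\times\Omega)$ such that $\N(J+V)=0$, $V|_{z=0}=0$, and
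\begin{equation}\label{eq:V}
|\partial_t^i\partial_z^a\partial_y^bV|\leq C\eps t^{\nu-i},\qquad i+a+b\leq2.
\end{equation}
\end{proposition}

\section{Normal derivatives and the approximate solution}\label{sec:approx}
This section proves Proposition~\ref{prop:J}. We first determine the coefficients of $J$ recursively, and then identify its first time derivative at $t=0$.

\subsection{The equations along the front}
Define $J_0$ as in Proposition~\ref{prop:J}(a), so that $J_0-\mathbf U=O_{27}(\eps)$. Let $\omega=\sqrt{1+f_y^2}$. The matrix $S_1-f_yS_2$ has eigenvalues $\omega,0,-\omega$, and
\[
R=\frac1{\sqrt2}\Big(1,\frac1\omega,-\frac{f_y}\omega\Big)^T
\]
is a unit eigenvector for $\omega$. Therefore, for every $W\in\R^3$,
\begin{equation}\label{eq:lambda}
A(W)R=\lambda(W)R,\qquad \lambda(W)=W^2-f_yW^3+\tfrac{\gamma-1}2\omega W^1.
\end{equation}
By symmetry, also $R\cdot A(W)Z=\lambda(W)\,R\cdot Z$. Note that $\lambda(R)=\lambda_0\omega$, where $\lambda_0=\frac{\gamma+1}{2\sqrt2}$, and that $R=\lambda_0e$ at $t=0$. The front equation \eqref{eq:fronts} gives
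\begin{equation}\label{eq:B}
B:=A(J_0)-f_t=c_r\,(S_1-f_yS_2-\omega)\leq0,
\end{equation}
with $c_r$ evaluated on the front. The kernel of $B$ is spanned by $R$, and $B$ is uniformly invertible on $R^\perp$.

By \eqref{eq:Nz}, the coefficient of $z^n$ in $\N(\sum_iz^iJ_i)$ is
\begin{equation}\label{eq:Nn}
\begin{aligned}
\N_n={}&(n+1)BJ_{n+1}+t\partial_tJ_n-nJ_n\\
&+\sum_{i=1}^n(n+1-i)A(J_i)J_{n+1-i}+t\sum_{i=0}^nA_2(J_i)\partial_yJ_{n-i}.
\end{aligned}
\end{equation}
In particular $R\cdot\N_n$ does not involve $J_{n+1}$. Introduce
\[
X=\partial_t+\big(R\cdot A_2(J_0)R\big)\partial_y,\qquad
d_0=R\cdot A_2(J_0)\partial_yR+R\cdot A_2(R)\partial_yJ_0=O_{25}(\eps).
\]
The coefficient of $X$ is bounded in $C^{26}$. Since $R\cdot\partial_tR=0$, every scalar $a(t,y)$ satisfies
\begin{equation}\label{eq:X}
R\cdot\big[\partial_t(aR)+A_2(J_0)\partial_y(aR)+A_2(aR)\partial_yJ_0\big]=Xa+d_0a.
\end{equation}

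\begin{lemma}\label{lem:transport}
Let $1\leq l\leq25$. If $d$ and $h$ are $O_l(\eps)$ and $h|_{t=0}=0$, then
\[
tXa+(1+td)a=h
\]
has a solution $a=O_{l-1}(\eps)$ with $a|_{t=0}=0$.
\end{lemma}

\begin{proof}
The equation reads $(X+d)(ta)=h$. Solve the regular transport equation $(X+d)u=h$ with $u|_{t=0}=0$. Then $u=O_l(\eps)$, and the equation shows that $\partial_tu|_{t=0}=0$. Take $a=u/t$ and use \eqref{eq:divide}.
\end{proof}

\subsection{Construction of the coefficients}
For $n=1,\dots,6$ we construct $J^{(n)}=\sum_{i\leq n}z^iJ_i$ such that
\begin{equation}\label{eq:ind}
\begin{gathered}
J^{(n)}-\overline U=O_{27-3n}(\eps),\qquad J^{(n)}|_{t=0}=P_0,\\
\N_0=\dots=\N_{n-1}=0,\qquad R\cdot\N_n=0.
\end{gathered}
\end{equation}
We use the following consequence of \eqref{eq:f}, \eqref{eq:Nz} and \eqref{eq:alg}. For a polynomial $Y$ in $z$ and $1\leq l\leq27$,
\begin{equation}\label{eq:obs}
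Y-\overline U=O_l(\eps),\quad Y|_{t=0}=P_0
\quad\Longrightarrow\quad
\N(Y)=O_{l-1}(\eps),\quad \N(Y)|_{t=0}=0.
\end{equation}

\smallskip\noindent\textit{The first coefficient.}
The function $U_r(t,f+tz,y)$ solves $\N=0$. Its first two Taylor coefficients in $z$ are $J_0$ and $tK$, where $K=(\partial_1U_r)(t,f,y)=O_{27}(\eps)$. Thus the choice $J_1=tK$ gives $\N_0=0$ and $R\cdot\N_1=0$. We take instead
\[
J_1=tK+aR.
\]
Since $BR=0$, we still have $\N_0=0$. By \eqref{eq:lambda}, \eqref{eq:Nn} and \eqref{eq:X},
\[
R\cdot\N_1=tXa-a+\lambda(R)a^2+td_1a,\qquad
d_1=d_0+\lambda(K)+\lambda(R)\,R\cdot K=O_{25}(\eps).
\]
The substitution $a=1/(\lambda_0+u)$ turns $R\cdot\N_1=0$ into the linear equation
\[
tXu+(1-td_1)u=\lambda_0(\omega-1+td_1).
\]
Lemma~\ref{lem:transport} gives a solution $u=O_{24}(\eps)$ that vanishes at $t=0$. Hence $J_1-e=O_{24}(\eps)$ and $J_1|_{t=0}=e$. This is \eqref{eq:ind} for $n=1$.

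\smallskip\noindent\textit{The higher coefficients.}
Let $2\leq n\leq6$ and suppose that $J^{(n-1)}$ has been constructed. Adding $z^nJ_n$ to it leaves $\N_0,\dots,\N_{n-2}$ unchanged and adds $nBJ_n$ to $\N_{n-1}$. The coefficient $\N_{n-1}$ of $\N(J^{(n-1)})$ is orthogonal to $R$, so it is cancelled by a unique $J_n^\perp\in R^\perp$. By \eqref{eq:obs}, $J_n^\perp$ is $O_{29-3n}(\eps)$ and vanishes at $t=0$.

Now put $J_n=J_n^\perp+aR$, which keeps $\N_{n-1}=0$. Let $-h$ be the value of $R\cdot\N_n$ for $a=0$. By \eqref{eq:obs} again, $h$ is $O_{28-3n}(\eps)$ and vanishes at $t=0$. For $n\geq2$ the expression \eqref{eq:Nn} is affine in $J_n$, and
\[
R\cdot\N_n=tXa+\big[n(\lambda(J_1)-1)+\lambda(R)\,R\cdot J_1+td_0\big]a-h.
\]
Both $\lambda(J_1)-1$ and $\lambda(R)\,R\cdot J_1-1$ are $O_{24}(\eps)$. They vanish at $t=0$, because there $J_1=e=R/\lambda_0$. By \eqref{eq:divide}, the bracket equals $1+td_n$ with $d_n=O_{23}(\eps)$. Lemma~\ref{lem:transport} now gives $a=O_{27-3n}(\eps)$ with $a|_{t=0}=0$ and $R\cdot\N_n=0$. This completes the induction.

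\smallskip
Set $J=J^{(6)}$. Then (a) holds, and
\begin{equation}\label{eq:res}
\N(J)=z^6\,O_8(\eps),\qquad \N(J)|_{t=0}=0,\qquad z^7\ \text{divides}\ R\cdot\N(J).
\end{equation}
For $\nu=1$, part (b) follows from \eqref{eq:divide}.

\subsection{The first-order profile}
Let $\nu=2$. In this subsection derivatives are taken in the coordinates $(t,\xi,y)$. The function $Q=\partial_tJ|_{t=0}$ is a polynomial in $\xi$ of degree at most six. By \eqref{eq:Nxi} and \eqref{eq:alg},
\[
\partial_t\N(J)|_{t=0}=\mathcal L(Q):=Q+DQ+c_0M\partial_\xi Q+A_2(P_0)\partial_yP_0.
\]
From \eqref{eq:P0} we find $\partial_yP_0=\big(2(1-\theta)\partial_2w,\,-2\theta\partial_2w,\,\partial_2v_r^2\big)^T$. Therefore
\begin{align*}
\mathcal L(Q)^-&=(1-2c_0\partial_\xi)Q^-+2v_r^2\partial_2w+c_0\partial_2v_r^2,\\
\mathcal L(Q)^3&=(1-c_0\partial_\xi)Q^3+v_r^2\partial_2v_r^2+2(1-\theta)c_0\partial_2w,\\
\mathcal L(Q)^+&=2Q^+-(1-2\theta)(Q^--2v_r^2\partial_2w)+c_0\partial_2v_r^2.
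\end{align*}
Since $c_0\partial_\xi=\theta\tau\partial_\tau$, substitution of \eqref{eq:P1} gives $\mathcal L(P_1)=0$.

We claim that $Z=Q-P_1$ vanishes. Since $\N(J)$ is identically zero at $t=0$, its time derivative there is the same at fixed $z$ and at fixed $\xi$. So \eqref{eq:res} shows that $z^6$ divides $\mathcal L(Q)$ and $z^7$ divides $\mathcal L(Q)^+$, where now $z=\xi-g(0,y)$. Subtracting $\mathcal L(P_1)=0$, we obtain, as $z\to0$,
\begin{equation}\label{eq:Z}
\begin{gathered}
(1-2c_0\partial_z)Z^-=O(z^6),\qquad (1-c_0\partial_z)Z^3=O(z^6),\\
2Z^+-(1-2\theta)Z^-=O(z^7).
\end{gathered}
\end{equation}
Next, differentiate $J(t,g,y)=U_r(t,f,y)$ at $t=0$. This gives
\[
Q+g_te=(L-v_r^2\partial_2)U_r\qquad\text{at }z=0.
\]
Since $e^-=e^3=0$, comparison with \eqref{eq:P1} at $\tau=1$ yields $Z^-=Z^3=0$ at $z=0$. At that point $c_0=c_r>0$, so the first line of \eqref{eq:Z} forces the coefficients of $z,\dots,z^6$ in $Z^-$ and $Z^3$ to vanish one after another. As $Z$ has degree at most six, $Z^-=Z^3=0$, and the second line gives $Z^+=0$.

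This proves (c). It also gives $\partial_t\N(J)|_{t=0}=\mathcal L(P_1)=0$. Applying \eqref{eq:divide} twice to \eqref{eq:res}, we obtain (b) for $\nu=2$. The proof of Proposition~\ref{prop:J} is complete.\qed

\section{Energy estimates}\label{sec:energy}
This section proves Proposition~\ref{prop:V}. We extend the remainder equation from $\Omega$ to $\R\times\T$, solve it from a positive time $\delta$, and let $\delta\to0$.

\subsection{The remainder equation on the whole cylinder}
Since $A$ and $A_2$ are linear, \eqref{eq:Nz} gives
\begin{align*}
\N(J+V)-\N(J)={}&t\partial_tV+\big(\bar cM+E_1+A(V)\big)\partial_zV\\
&+t\big(\mathbf v^2+\bar cS_2+E_2+A_2(V)\big)\partial_yV+(D+E_0)V,
\end{align*}
where
\[
\begin{gathered}
E_1=A(J)-f_t-z-\bar cM,\qquad E_2=A_2(J-\overline U),\\
E_0W=A(W)\partial_zJ+tA_2(W)\partial_yJ-DW.
\end{gathered}
\]
By \eqref{eq:f}, \eqref{eq:alg} and Proposition~\ref{prop:J}(a), these matrices are $O_8(\eps)$ polynomials in $z$. Moreover $E_1$ and $E_2$ are symmetric.

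Fix $\chi\in C_c^\infty(\R)$ equal to one on $[-\ell,0]$. Fix also $\psi\in C_c^\infty(\R)$ with $\psi(z)=z$ on $[-1,1]$ and $|\psi'|\leq1$. For a constant $\Lambda\geq\max\{1,\ell\}$, chosen below, let
\[
\phi(z)=\mathbf c+\theta\Lambda\,\psi(z/\Lambda).
\]
Then $\phi=\bar c$ on $[-\ell,0]$, $|\phi'|\leq\theta$, and $|\phi^{(j)}|\leq C/\Lambda$ for $2\leq j\leq4$. On $\R\times\T$ we consider
\begin{equation}\label{eq:rem}
t\partial_tV+\mathcal A_1\partial_zV+t\mathcal A_2\partial_yV+(D+\chi E_0)V=G,
\end{equation}
with
\[
\begin{gathered}
\mathcal A_1=\phi M+\chi E_1+A(V),\qquad
\mathcal A_2=\mathbf v^2+\phi S_2+\chi E_2+A_2(V),\\
G=-\chi\,\mathbf 1_{\{z\leq0\}}\,\N(J).
\end{gathered}
\]
On $\Omega$ this is exactly $\N(J+V)=0$. The function $z^6\mathbf 1_{\{z\leq0\}}$ is of class $C^5$. Hence, by Proposition~\ref{prop:J}(b), $G$ has fixed compact support in $z$ and
\begin{equation}\label{eq:G}
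\|t^{-\nu}G\|_{C^5([0,t^*]\times\R\times\T)}\leq C\eps.
\end{equation}

\subsection{The leading quadratic form}
The numerical restriction on $\gamma$ enters through the following bound.

\begin{lemma}\label{lem:form}
Let $\mu=\max\{\frac34,\,7\theta+\frac17(1-2\theta)^2\}$. Then $\mu<\nu$, and
\[
W\cdot(\kappa M-D)W\leq\mu|W|^2\qquad\text{for }W\in\R^3,\quad|\kappa|\leq\tfrac72\theta.
\]
\end{lemma}

\begin{proof}
We have
\[
W\cdot MW=-(W^-)^2-(W^3)^2,\qquad 2W\cdot DW=(W^+)^2-(1-2\theta)W^+W^-.
\]
Using $ab\leq\frac74a^2+\frac17b^2$, we obtain
\[
2W\cdot(\kappa M-D)W\leq\tfrac34(W^+)^2+\big(7\theta+\tfrac17(1-2\theta)^2\big)(W^-)^2+7\theta(W^3)^2.
\]
This is at most $2\mu|W|^2$, since $2|W|^2=(W^+)^2+(W^-)^2+2(W^3)^2$. The function $7\theta+\frac17(1-2\theta)^2$ is increasing for $\theta>0$. If $\gamma\leq1.3$, then $\theta\leq\frac3{23}$ and it is at most $\frac{3670}{3703}<1$. If $\gamma\leq\frac53$, then $\theta\leq\frac14$ and it is at most $\frac{25}{14}<2$.
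\end{proof}

\subsection{The estimate from a positive time}
Let $0<\delta<t^*$. After division by $t$, Theorem~\ref{thm:kato} with $n=5$ applies to \eqref{eq:rem} on $[\delta,t^*]$. Let $V=V^\delta$ be the solution with $V(\delta)=0$. For $\alpha=(a,b)$, write
\[
V_\alpha=\partial_z^a\partial_y^bV,\qquad
\|V\|^2=\sum_{|\alpha|\leq4}\|V_\alpha\|_{L^2(\R\times\T)}^2.
\]
Sobolev embedding gives $\|V\|_{W^{2,\infty}}\leq C\|V\|$. For $|\alpha|\leq4$, differentiating \eqref{eq:rem} yields
\begin{equation}\label{eq:comm}
t\partial_tV_\alpha+\mathcal A_1\partial_zV_\alpha+t\mathcal A_2\partial_yV_\alpha+(a\phi'M+D)V_\alpha=\partial^\alpha G+\mathcal R_\alpha.
\end{equation}
The error $\mathcal R_\alpha$ consists of four kinds of terms. The first three are derivatives of $V$ of order at most four, multiplied by
\begin{itemize}
\item $\phi^{(j)}M$ with $j\geq2$, which is $O(\Lambda^{-1})$;
\item $t\phi^{(j)}S_2$ with $j\geq1$, which is $O(t)$;
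\item $\chi E_i$ or one of its derivatives, which is $O(\eps)$.
\end{itemize}
The fourth kind are products of two derivatives of $V$ with bounded coefficients. Each factor has order at most four and the total order is at most five, so one factor has order at most two and can be put in $L^\infty$. Thus
\[
\|\mathcal R_\alpha\|_{L^2}\leq C\big(\Lambda^{-1}+t+\eps+\|V\|\big)\|V\|.
\]
We also have $|\partial_z\mathcal A_1-\phi'M|+|t\partial_y\mathcal A_2|\leq C(\eps+\|V\|)$. These constants are independent of $\Lambda$ and $\delta$.

Multiply \eqref{eq:comm} by $V_\alpha$ and integrate by parts, which is justified because $V\in C_tH^5\cap C^1_tH^4$. Apart from the source and the errors just estimated, this shows that $\frac t2\frac d{dt}\|V_\alpha\|_{L^2}^2$ equals
\[
\int V_\alpha\cdot\big((\tfrac12-a)\phi'M-D\big)V_\alpha\,dz\,dy.
\]
Since $|(\frac12-a)\phi'|\leq\frac72\theta$, Lemma~\ref{lem:form} applies. Summing over $\alpha$ and using \eqref{eq:G}, we get
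\begin{equation}\label{eq:energy}
\frac t2\frac d{dt}\|V\|^2\leq\Big(\mu+C_1\big(\Lambda^{-1}+t+\eps+\|V\|\big)\Big)\|V\|^2+C\eps t^\nu\|V\|.
\end{equation}

Put $\mu'=(\mu+\nu)/2<\nu$ and $\sigma=(\mu'-\mu)/(3C_1)$. Fix $\Lambda\geq1/\sigma$ and let $\eps\leq\sigma$. As long as $\|V\|\leq\sigma$, inequality \eqref{eq:energy} implies, for almost every $t$,
\[
\frac d{dt}\Big(t^{-\mu'}\exp(-C_1t)\|V\|\Big)\leq C\eps t^{\nu-\mu'-1}.
\]
The right side is integrable at $t=0$. Integrating from $\delta$ gives
\begin{equation}\label{eq:H4}
\|V^\delta(t)\|\leq C\eps t^\nu,
\end{equation}
with $C$ independent of $\delta$. For small $\eps$ this is at most $\sigma/2$. By continuity and Theorem~\ref{thm:kato}, $V^\delta$ exists on $[\delta,t^*]$ and satisfies \eqref{eq:H4} there.

\subsection{Matching along the front}
We show that $V^\delta=0$ for $z\geq0$. In this region $G=0$. The nonlinear terms $A(V)\partial_zV$ and $tA_2(V)\partial_yV$ are bounded by $C|V|$, because $\nabla V$ is bounded. So \eqref{eq:rem} gives
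\[
\big|t\partial_tV+(\phi M+\chi E_1)\partial_zV+t(\mathbf v^2+\phi S_2+\chi E_2)\partial_yV\big|\leq C|V|.
\]
At $z=0$, the matrix $\phi M+\chi E_1$ equals $B$, which is nonpositive by \eqref{eq:B}. Hence
\[
t\frac d{dt}\int_{z>0}|V|^2\leq\int_{z=0}V\cdot BV\,dy+C\int_{z>0}|V|^2\leq C\int_{z>0}|V|^2.
\]
Since $V(\delta)=0$ and $\delta>0$, Gronwall's inequality proves the claim.

\subsection{Passage to the limit and time derivatives}
Extend $V^\delta$ by zero to $0\leq t\leq\delta$. From \eqref{eq:rem}, \eqref{eq:G} and \eqref{eq:H4} we get $\|\partial_tV^\delta\|_{H^3}\leq C\eps t^{\nu-1}$. The family is therefore bounded in $H^4$ and uniformly Lipschitz in time with values in $H^3$. The embedding $H^4(\Omega)\subset C^2(\Omega)$ is compact. By interpolation and the Arzel\`a--Ascoli theorem, a sequence $V^\delta$ with $\delta\to0$ converges in $C([0,t^*];C^2(\Omega))$.

The limit $V$ solves \eqref{eq:rem} on $(0,t^*]\times\Omega$, vanishes at $z=0$, and satisfies $\|V(t)\|_{C^2(\Omega)}\leq C\eps t^\nu$. Write the equation as $t\partial_tV=H$, where
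\[
H=G-\mathcal A_1\partial_zV-t\mathcal A_2\partial_yV-(D+E_0)V.
\]
Then $H$ and its first spatial derivatives are continuous and $O(\eps t^\nu)$. So $\partial_tV$ and its first spatial derivatives are continuous for $t>0$ and $O(\eps t^{\nu-1})$. Together with \eqref{eq:G}, this shows that $\partial_tH$ is continuous for $t>0$ and $O(\eps t^{\nu-1})$. Finally,
\[
\partial_t^2V=t^{-1}(\partial_tH-\partial_tV)=O(\eps t^{\nu-2}).
\]
This proves \eqref{eq:V} and completes the proof of Proposition~\ref{prop:V}.\qed

\section{Completion of the solution and proof of Theorem~\ref{thm:main}}\label{sec:completion}
Let $U=J+V$ on $[0,t^*]\times\Omega$. This function is continuous, and it is a $C^2$ solution of \eqref{eq:sym} for $t>0$. It equals $P_0$ at $t=0$ and $U_r$ on $z=0$. It remains to locate the vacuum, read off the estimates, and join the two waves.

\subsection{The vacuum boundary}
Propositions~\ref{prop:J} and~\ref{prop:V} give $\|U(t)-\overline U\|_{C^2(\Omega)}\leq C\eps$. Hence $\partial_zc\geq\theta/2$, while $c<0$ at $z=-\ell$ and $c>0$ at $z=0$. The zero set of $c$ is therefore a graph $z=\zeta(t,y)$, and $c>0$ exactly for $z>\zeta$. The function $\zeta$ is continuous on $[0,t^*]\times\T$ and of class $C^2$ for $t>0$. Let $\Gamma$ be the corresponding surface $x_1=f+t\zeta$, $t>0$, in physical coordinates.

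On $\Gamma$ we have $c=0$, so \eqref{eq:sym} reduces to
\[
(\partial_t+v\cdot\nabla)U=0.
\]
The first component says that $\partial_t+v\cdot\nabla$ is tangent to $\Gamma$. This is the characteristic condition in (i). The other components say that $v$ is constant along the integral curves of this field in $\Gamma$, which are thus straight lines. The time slices of $\Gamma$ are compact, so each of these lines stays in $\Gamma$ for all earlier positive times.

Follow such a line as $t\to0$. Then $x_1=f+t\zeta\to0$, the coordinate $x_2$ tends to some $y_0$, and $z\to\zeta(0,y_0)$. By continuity, the constant value of $U$ on the line is the value of $P_0(\cdot,y_0)$ at the point where $c_0=0$. Since $P_0^-$ and $P_0^3$ do not depend on $z$, the velocity there is
\[
v=\Big(v_r^1-\frac{2c_r}{\gamma-1},\,v_r^2\Big)(0,y_0).
\]
Consequently the line is $x_1=tv^1$, $x_2=y_0+tv^2$. Every point of $\Gamma$ thus lies on the graph $x_1=F_3$ defined in \eqref{eq:vac}. Both surfaces are graphs over $(t,x_2)$, so they coincide.

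We keep $U$ on $F_3<x_1\leq F_4$, where $c>0$, and use $U_r$ for $x_1\geq F_4$. This defines the right wave, and it is continuous across $x_1=F_4$.

\subsection{The comparison estimates}
The exterior bound in (iii) is contained in \eqref{eq:ext}. For the fan, return to the coordinates $(t,\xi,y)$, in which $\xi$ stays bounded. Since $z=\xi-g$ and $g-\mathbf v^1-\mathbf c=O_{26}(\eps)$, the bounds \eqref{eq:V} remain valid, and
\[
J-\mathbf U-(\xi-\mathbf v^1-\mathbf c)e=O_9(\eps)
\]
as a polynomial in $\xi$. Taylor's formula in $t$ and Proposition~\ref{prop:J}(a),(c) give
\[
\|J(t)-P_0\|_{W^{2,\infty}(\Sigma_t^r)}\leq C\eps t,
\]
and, when $\nu=2$,
\[
\|J(t)-P_0-tP_1\|_{W^{2,\infty}(\Sigma_t^r)}\leq C\eps t^2.
\]
Adding \eqref{eq:V} proves (iii) and the first estimate in (iv). When $\nu=2$, all spacetime derivatives of $J$ and $V$ of order at most two are bounded, which proves the second estimate in (iv).

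\subsection{The left wave, the conservation laws, and the initial trace}\label{ss:glue}
The system \eqref{eq:sym} is invariant under $U(t,x_1,x_2)\mapsto SU(t,-x_1,x_2)$. Apply the construction to the reflected left data and reflect back. This gives the left wave, with boundaries $F_1,F_2$ and the same estimates.

By \eqref{eq:f} and the explicit formulas \eqref{eq:vac}, each $F_a$ is of class $C^2$ on $[0,t^*]\times\T$ and satisfies $\|F_a-ts_a\|_{W^{2,\infty}(\T)}\leq C\eps t$. Since $s_1<s_2<s_3<s_4$ by \eqref{eq:gap}, the graphs are strictly ordered for $t>0$ and small $\eps$. This proves (i).

In the four gas regions put $\rho=(c/\sqrt{k\gamma})^{2/(\gamma-1)}$ and $m=\rho v$, and put $(\rho,m)=(0,0)$ for $F_2\leq x_1\leq F_3$. Then $(\rho,m)$ is bounded and (ii) holds. Because $2/(\gamma-1)>1$, the quantities
\[
\rho,\qquad m,\qquad \rho v\otimes v+p\,\mathrm{Id},\qquad \eta,\qquad q
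\]
are $C^1$ functions of $U$ on $\{c\geq0\}$ that vanish at $c=0$. For $t>0$ they are therefore $C^1$ up to the boundary of each of the five regions, and continuous across the four graphs. In particular they are locally Lipschitz. The equations \eqref{eq:euler} and the identity $\partial_t\eta+\nabla\cdot q=0$ hold classically in each region, hence in distributions for $t>0$.

Finally, the region $F_1<x_1<F_4$ has width $O(t)$, the solution is bounded, and the exterior flows are continuous up to $t=0$. So $(\rho,m)$ and $\eta$ attain their initial values in $L^1_{\rm loc}$, and the weak formulations hold with their initial terms. This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
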